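\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tu}{\tilde u}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title[Asymptotics for arbitrary spanning surfaces]{Pseudoholomorphic strips in symplectisations: Asymptotic behavior for arbitrary spanning surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite energy strips in the symplectisation of a contact three--manifold, with one side on the cylinder over a Legendrian knot and the other on a surface spanning the knot. We show that every such strip converges at both ends and satisfies an asymptotic formula. Nothing is assumed about the surface or the compatible complex structure, and the ends may approach singular points of the characteristic foliation, however degenerate. The decay rate is $\pi/2$ at a regular point. At a singular point it solves an explicit equation in $[0,\pi/4)$, and every solution of this equation occurs.
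\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the boundary value problem which C. Abbas introduced in \cite{A1}, \cite{A2}, \cite{A3} in order to find Reeb chords. Let $(M,\lambda)$ be a contact three--manifold with contact structure $\xi=\ker\lambda$ and Reeb vector field $X_\lambda$. Let $J$ be a complex structure on $\xi$ compatible with $d\lambda$. It extends to an $\R$--invariant almost complex structure $\tilde J$ on $\R\times M$ which maps the generator of the $\R$--factor to $X_\lambda$. Let $\DD\subset M$ be a smooth compact embedded surface whose boundary is a Legendrian knot $\LL$. We put
\[
L_0=\R\times\LL,\qquad L_1=\{0\}\times\DD,\qquad \Gamma=\{p\in\DD\mid T_p\DD=\xi_p\}.
\]
The points of $\Gamma$ are called singular, the other points of $\DD$ regular. The surface $L_1$ is totally real exactly at the regular points. With $S=\R\times[0,1]$, we consider smooth solutions of
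\begin{equation}\label{bvp}
\left\{\begin{array}{l}
\tu=(a,u):S\to\R\times M,\qquad \partial_s\tu+\tilde J(\tu)\partial_t\tu=0,\\
\tu(s,0)\in L_0,\qquad \tu(s,1)\in L_1,\\
0<E(\tu):=\sup_\varphi\int_S\tu^*d(\varphi\lambda)<\infty,
\end{array}\right.
\end{equation}
where $\varphi=\varphi(a)$ ranges over the smooth nondecreasing functions $\R\to[0,1]$.

The main result of \cite{A1} is that the ends of a solution converge, and that they satisfy an asymptotic formula whose decay rate is a positive multiple of $\pi/2$. The proof uses a special $J$ and a normal form for $\DD$ near $\LL$. It also assumes that $u(\R\times\{1\})$ avoids a neighborhood of $\Gamma$, see \cite[Section 4]{A1}. This assumption is retained in \cite{A2} and \cite{A3}. We remove all three restrictions.

Near $\LL$ we use coordinates $(\theta,x,y)$ such that
\begin{equation}\label{coord}
\lambda=dy-x\,d\theta,\qquad \LL=\{x=y=0\},\qquad J\partial_\theta=\partial_x\ \text{ along }\LL .
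\end{equation}
(Our $x$ has the opposite sign to that of \cite{A1}.) Let $p\in\LL$ be the origin. If $p$ is regular, then $\DD$ is given near $p$ by
\begin{equation}\label{reg}
x=y\,q(\theta,y),\qquad \pm y\ge0,
\end{equation}
and we write $q_0=q(0,0)$. If $p$ is singular, then after possibly replacing $(\theta,x)$ by $(-\theta,-x)$ it is given by
\begin{equation}\label{sing}
y=x\,g(\theta,x),\quad x\ge0,\qquad g=c\theta+\beta x+O(\theta^2+x^2).
\end{equation}
The point $p$ is elliptic for $0<c<1$, degenerate for $c\in\{0,1\}$ and hyperbolic otherwise. We define
\[
\Pi(\mu)=c-\beta\tan\mu+\tfrac12\tan\mu\,\tan2\mu,\qquad 0\le\mu<\pi/4 .
\]
This is a strictly convex function of $\tan\mu$, so it has at most two zeros.

\begin{theorem}\label{main}
Let $J$ and $\DD$ be arbitrary and let $\tu$ solve (\ref{bvp}). Then $\tu(s,\cdot)$ converges in $C^\infty([0,1])$ to a point $(0,p)$, $p\in\LL$, as $s\to+\infty$. In coordinates centered at $p$, the map $v=(a,\theta,x,y)$ which represents $\tu$ satisfies, for $s\ge s_0$,
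\begin{equation}\label{formula}
v(s,t)=\kappa\,e^{\int_{s_0}^s\alpha(\tau)d\tau}\big(e(t)+r(s,t)\big).
\end{equation}
Here $\kappa>0$, the smooth function $\alpha$ tends to a limit $-\mu$, and $r$ tends to zero with all its derivatives, uniformly in $t$. Moreover:
\begin{enumerate}
\item If $p$ is regular then $\mu=\pi/2$ and
\[
e(t)=\big(-\cos\tfrac{\pi t}2,\ -q_0\cos\tfrac{\pi t}2,\ q_0\sin\tfrac{\pi t}2,\ \sin\tfrac{\pi t}2\big).
\]
\item If $p$ is singular then $0\le\mu<\pi/4$, $\Pi(\mu)=0$ and
\[
e(t)=(0,\ -\cos\mu t,\ \sin\mu t,\ 0).
\]
\end{enumerate}
\end{theorem}

The negative end reduces to the positive one, since $\tu(-s,t)$ solves (\ref{bvp}) for $(-\lambda,-J)$. Adapted coordinates are then $(-\theta,x,-y)$, so $\beta$ changes sign in $\Pi$. Note that $\mu=0$ requires $c=0$, and that no positive end converges to a singular point with $c>0$ and $\beta\le0$.

Write $f\in\OO(m)$ if $f$ and each of its derivatives is $O(e^{-m's})$ as $s\to\infty$, uniformly in $t$, for every $m'<m$.

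\begin{theorem}\label{rate}
If $p$ is regular, then $v-\kappa e^{-\pi s/2}e(t)\in\OO(\pi)$ for some $\kappa>0$. If $p$ is singular and $\mu>0$ is a simple zero of $\Pi$, then $v-\kappa e^{-\mu s}e(t)\in\OO(\mu+\delta)$ for some $\kappa,\delta>0$.
\end{theorem}

So in these cases $\alpha$ can be taken constant. At regular points the unspecified exponent $\delta$ of \cite[Theorem 1.2]{A1} can be any number below $\pi/2$. The explicit solutions of \cite[Section 3]{A1} contain a term of order $e^{-\pi s}$, so $\OO(\pi)$ is optimal. We do not estimate the decay of $r$ when $\mu=0$ or when $\mu$ is a double zero.

The last result shows that theorem \ref{main} is sharp in two respects.

\begin{theorem}\label{examples}
Let $\LL\subset(M,\lambda)$ be a null--homologous Legendrian knot.
\begin{enumerate}
\item Let $c,\beta\in\R$ and $\mu\in[0,\pi/4)$ satisfy $\Pi(\mu)=0$. Then there are $J$, $\DD$ and a solution of (\ref{bvp}) which converges with rate $\mu$ to a singular point with these values of $c$ and $\beta$. Hence the set of decay rates which occur is exactly $[0,\pi/4)\cup\{\pi/2\}$.
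\item If the Thurston--Bennequin invariant of $\LL$ is zero, then there are $J$, $\DD$ and a finite energy half--strip, with the boundary conditions of (\ref{bvp}), whose limit set is all of $\{0\}\times\LL$.
\end{enumerate}
\end{theorem}

Let us compare this with earlier work. Asymptotic formulas for strips were proved by J. Robbin and D. Salamon \cite{RS} for transverse Lagrangians. F. Schm\"aschke \cite[Section 3]{Sch}, building on work of U. Frauenfelder, treated clean intersections. In these papers, as in \cite{A1}, the rate is one of a discrete set of eigenvalues of an asymptotic operator. At a singular point the boundary condition is not elliptic and every real number is an eigenvalue. The rate is then selected by the second order jet of $\DD$. Even away from $\Gamma$, theorem \ref{main} sharpens \cite[Corollary 2.2]{A2}, which excludes the odd multiples of $\pi/2$ other than $\pi/2$ but leaves open the multiples of $\pi$.

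Discs which reach a hyperbolic complex point in a special normal form were studied by E. Bedford and W. Klingenberg \cite{BK} and by H. Gaussier and A. Sukhov \cite{GS}. Their surfaces have no boundary and no second boundary condition is present. For degenerate contact forms, R. Siefring \cite{Sie} found finite energy planes without a unique asymptotic limit. In our problem this cannot happen on the full strip. By theorem \ref{examples}(2), any proof of this has to use more than the end itself.

Our proof starts from the inequality $a\le0$, which is due to Abbas \cite[Proposition 2.1]{A2}. We rescale the target by contact dilations, in the spirit of Pinchuk's scaling method, according to the distance of the strip from $\{0\}\times\LL$. The limits are holomorphic strips with explicit boundary conditions, and they are governed by one angle $\psi(s)$ which we show to converge. One case escapes this local analysis: an end which winds around $\LL$ forever. We exclude it by intersecting the positive end with the negative one.

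\section{Coordinates near the Legendrian knot}\label{coordinates}

We write $\zeta=s+it$, $\db=\frac12(\partial_s+i\partial_t)$ and $|df|^2=|f_s|^2+|f_t|^2$. The letter $C$ denotes various constants.

\subsection{The equation}
Parametrize $\LL$ by arclength $\theta\in\R/\ell{\bf Z}$ for the metric $d\lambda(\cdot,J\cdot)$. The Legendrian neighborhood theorem gives the first two conditions of (\ref{coord}). Then $J\partial_\theta=\partial_x+k(\theta)\partial_\theta$ along $\LL$ for some function $k$. The vector field $kx\,\partial_\theta-\frac12k'x^2\partial_x+\frac12kx^2\partial_y$ preserves $\lambda$ and vanishes on $\LL$. Its time one map sends $\partial_x$ to $\partial_x+k\partial_\theta$ along $\LL$, and this achieves the third condition.

We introduce the complex coordinates
\[
z=\theta+ix,\qquad w=a-\tfrac12x^2+iy .
\]
In them $L_0=\R^2\subset\CC^2$. The Cauchy--Riemann equation consists of $a_s=\lambda(u_t)$, $a_t=-\lambda(u_s)$ and an equation for the $\xi$--component of $du$. Since $dz$ maps $\xi$ isomorphically onto $\CC$ and annihilates $X_\lambda=\partial_y$, it becomes
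\begin{equation}\label{CR}
\db z=\nu(u)\,\overline{\partial z},\qquad \db w=ix\,\db z .
\end{equation}
Here $\nu$ is a smooth function determined by $J$, and $|\nu|\le C(|x|+|y|)$ by (\ref{coord}).

On the surface (\ref{sing}), the singular points are the zeros of the characteristic vector field $V$, defined by $i_Vd\lambda=\lambda$. We have
\begin{equation}\label{V}
V=(g+xg_x)\,\partial_\theta+x(1-g_\theta)\,\partial_x,\qquad
V'(p)=\begin{pmatrix}c&2\beta\\0&1-c\end{pmatrix}.
\end{equation}
Thus $c$ and $\beta$ do not depend on the choice of coordinates. If $c\ne0$, then $p$ is isolated in $\Gamma\cap\LL$. If $c\neq1$, then $\Gamma\subset\LL$ near $p$.

\subsection{Rescaling the boundary conditions}\label{rescale}
Let $\rho_n\to0$ be positive numbers and let $(\theta_n,0,0)\to p\in\LL$. Consider the dilations
\[
\delta_n(z,w)=\big((z-\theta_n)/\rho_n,\ w/\rho_n^2\big).
\]
They preserve $L_0$ and the form of (\ref{CR}). The coefficient $\nu$ is replaced by $\nu(\theta_n+\rho_n\theta,\rho_nx,\rho_n^2y)$, which tends to zero in $C^\infty_{loc}$.

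After passing to a subsequence, $\delta_n(L_1)$ converges in $C^\infty_{loc}$ to one of the surfaces
\begin{align*}
({\rm P})\qquad& x=0,\quad \re w=0,\quad \pm\im w\ge0,\\
({\rm Q})\qquad& w=-\tfrac12x^2+ix(\gamma+c\theta+\beta x),\quad x\ge0 .
\end{align*}
Indeed, for regular $p$ we get (P), with the sign of (\ref{reg}). For singular $p$ the rescaled surface is $y=x(\gamma_n+c\theta+\beta x+o(1))$, where $\gamma_n=g(\theta_n,0)/\rho_n$. We get (Q) if $\gamma_n\to\gamma\in\R$, and (P) if $\gamma_n\to\pm\infty$.

The surface (P) is totally real. If $c=0$, then (Q) is totally real wherever $w\ne0$. If $c\ne0$, it is totally real wherever $V'(p)(z+\gamma/c)\neq0$.

\subsection{Coordinates at a singular point}\label{blowup}
Let the origin $p$ be singular. Write $g=c\theta+\beta x+g_2$ and define
\[
H=z^2-4w+4ix\,g_2(\theta,x).
\]
Then $\re H=|z|^2-4a$. On the set $\{a\le0\}$, with the origin removed, we therefore have $H\ne0$ and $\re H\ge|z|^2$. There the functions
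\[
\log H,\qquad F=z/\sqrt H
\]
are smooth coordinates, with $|\arg H|\le\pi/2$ and $|F|\le1$. With $R=|H|^{1/2}$ we have $|z|\le R$ and $|a|+|y|\le CR^2$. For a solution of (\ref{CR}) in this set we get $|\db z|\le CR|dz|$, and hence $|\db H|\le CR^2|dz|$. It follows that
\begin{equation}\label{dbarF}
|\db\log H|+|\db F|\le C|dz|\le CR\,\big(|d\log H|+|dF|\big).
\end{equation}

On $L_0$ the function $F$ is real. On $L_1$ we write $z=-|z|e^{-i\phi}$ with $0\le\phi\le\pi$. Then
\[
H=|z|^2(1+ik(\phi)),\qquad F=\sigma(\phi):=-e^{-i\phi}(1+ik(\phi))^{-1/2},
\]
where $k(\phi)=(2c-1)\sin2\phi-4\beta\sin^2\phi$. A direct computation gives
\begin{equation}\label{Pi}
\im\sigma(\phi)^{-2}=\sin4\phi\cdot\Pi(\phi)\qquad\text{for }0\le\phi<\pi/4.
\end{equation}

\begin{lemma}\label{curve}
The function $\im\sigma$ has finitely many zeros in $[0,\pi]$. The curve $\sigma$ has a finite set $E\subset\CC$ of critical values and multiple points. If $c\ne0$ and $V'(p)$ annihilates the direction $-e^{-i\phi}$, then $\sigma(\phi)\notin\R$.
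\end{lemma}
{\bf Proof:} The function $\sigma$ is real analytic and $\sigma(\pi/2)\notin\R$, which gives the first claim. Next, $\sigma^{-2}$ is a polynomial of degree at most two in $e^{2i\phi}$, with linear coefficient $1-2i\beta\ne0$. It has at most one critical point. Two different points of the unit circle with the same value have a prescribed nonzero sum, and this determines them. Finally, the last hypothesis means $c=1$ and $\cos\phi=2\beta\sin\phi$. Then $k(\phi)=0$ and $\sin\phi>0$. \qed

\section{Explicit solutions}

In this section we prove theorem \ref{examples}. We choose $J$ so that $\nu=0$ near $\LL$. Then (\ref{CR}) says that $z$ and $w$ are holomorphic. The dilations $(z,w)\mapsto(\ve z,\ve^2w)$ do not change $c$ and $\beta$. They move any compact model into a small neighborhood of a point of $\LL$, and a small half--disc attached to an arc of $\LL$ is part of a spanning surface. For part (1) we may therefore work in $\CC^2$.

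{\bf Proof of theorem \ref{examples}(1):} On the graph $w=f(z)$ of a holomorphic function which is real on $\R$, we have $a=\frac12x^2+\re f$. We first find $f$ and a Jordan domain $\Omega$ with these properties:
\begin{itemize}
\item $\Omega$ is symmetric with respect to $\R$, and $a=0$ on $\partial\Omega$;
\item $\partial\Omega$ is smooth except at $0$;
\item near $0$, the upper half of $\partial\Omega$ is the part $\theta\le0$ of a smooth graph $x=h(\theta)$ with $h'(0)=-\tan\mu$.
\end{itemize}

If $\mu>0$, put $n=1/\cos2\mu$ and
\[
f(z)=\frac{z^2}4-\frac{nz^2}{4(1-z)} .
\]
With $z=-re^{-i\phi}$ one computes
\[
\frac{16\,|1-z|^2}{r^2}\,a=\big(2r-(n-2)\cos\phi\big)^2+(n+2)^2\sin^2\phi-n^2 .
\]
The zero set of the right hand side is a smooth closed curve in $\{(r,\phi)\}=\R\times(-\frac\pi2,\frac\pi2)$. At $r=0$ the right hand side equals $4(1-n\cos2\phi)$, so the curve crosses $r=0$ transversally, exactly at $\phi=\pm\mu$. We take $\Omega=\{a<0,\ \theta<0\}$.

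If $\mu=0$, put $f(z)=-\ve z^4(1+z)$. Then
\[
a=-\ve\theta^4(1+\theta)+\tfrac12\hat x^2,\qquad \hat x=x\sqrt{1+\ve P(\theta,x^2)},
\]
with a polynomial $P$. For small $\ve$, the functions $(\theta,\hat x)$ are coordinates on $|z|\le2$. We take $\Omega=\{-1<\theta<0,\ |\hat x|<\theta^2\sqrt{2\ve(1+\theta)}\}$.

In both cases $f''(0)=-\frac12\tan\mu\tan2\mu$. Let $\chi$ be a cutoff function with small support which equals $1$ near $0$. Define $\DD$ by (\ref{sing}) with
\[
g=\frac{\im f}{x}+\beta\,\chi\cdot(x-h(\theta)).
\]
Then $g(0)=0$, $g_x(0)=\beta$ and $g_\theta(0)=f''(0)+\beta\tan\mu=c$.

Let $z(\zeta)$ map $\{|t|<1\}$ conformally onto $\Omega$, commuting with conjugation and sending $+\infty$ to $0$. Then $(z,f(z))$, restricted to $S$, solves (\ref{bvp}). The energy is finite by Stokes' theorem. The curve $z(s,1)$ approaches $0$ from the direction $-e^{-i\mu}$, so the rate in theorem \ref{main}(2) is $\mu$. The rate $\pi/2$ is realized by the solutions in \cite[Section 3]{A1}. \qed

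{\bf Proof of theorem \ref{examples}(2):} Let $w=-1/(2\zeta^2)$. For $s\ge2$ we have $w(s,1)=-\frac12X(s)^2+iY(s)$, where
\[
X(s)=\frac{\sqrt{s^2-1}}{s^2+1},\qquad Y(s)=\frac s{(s^2+1)^2}.
\]
Both are analytic in $1/s$, and $X=1/s+O(s^{-3})$. Hence $Y=h(X)$ for large $s$, where $h$ is analytic near $0$ and $h(X)=O(X^3)$. The annulus $\{y=h(x),\ 0\le x\le\ve\}$ has the contact framing, so it is the collar of a spanning surface $\DD$.

Extend $X$ to a smooth positive function on $\R$ which is constant near $-\infty$. Let $x$ be the bounded harmonic function on $S$ with boundary values $0$ on $t=0$ and $X$ on $t=1$. Let $z=\theta+ix$ be holomorphic. The Poisson kernel of $S$ is positive and decays exponentially. Together with boundary estimates, this gives $|x|+|dz|\le C/s$ and $\theta_s(s,0)=x_t(s,0)\ge1/(Cs)$ for large $s$.

Thus $(z,w)$ satisfies the boundary conditions for large $s$, while $\theta\to\infty$ and $a,x,y\to0$. Since $\lambda(u_s)=O(s^{-2})$ and $\lambda(u_t)\to0$, Stokes' theorem shows that the energy is finite. \qed

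\section{Asymptotic behavior at infinity}

From now on $\tu$ is a solution of (\ref{bvp}).

\subsection{Where the ends accumulate}
We need Gromov's monotonicity lemma (compare \cite{Sik}) in the following form.

\begin{lemma}\label{mono}
Let $U$ be an open neighborhood of a point $q$ in an almost complex four--manifold with a Riemannian metric. Let $L\subset U$ be empty, or a totally real surface which is closed in $U$. Then there are $\ve,\hbar>0$ and a neighborhood $U'$ of $q$ with the following property. Suppose that $\Sigma\subset S$ is relatively open and that $f:\Sigma\to U$ is smooth, proper and not constant on any open set. If $f(\Sigma\cap\partial S)\subset L$, $|\db f|\le\ve|df|$ and $f(\Sigma)\cap U'\ne\emptyset$, then $\int_\Sigma|df|^2\ge\hbar$.
\end{lemma}
{\bf Proof:} Shrink $U$ to a chart in which the almost complex structure is $i$ at $q$ and $L\subset\R^2$. For small $U$ and $\ve$ we have $|df|^2\,ds\wedge dt\le Cf^*\omega_0$, where $\omega_0$ is the standard symplectic form. Let $B_r$ be the ball about a point of $f(\Sigma)\cap U'$. Let $A(r)>0$ be the integral of $|df|^2$ over $f^{-1}(B_r)$, and let $l(r)$ be the length of $f$ along $f^{-1}(\partial B_r)$. For almost every $r$, this set consists of loops and of arcs whose ends are mapped to $\R^2$. Close up the arcs by segments in $\R^2$. Stokes' theorem and the isoperimetric inequality give $A\le Cl^2$, and the coarea formula gives $l\le CA'$. Hence $A(r)\ge r^2/C$. \qed

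\begin{lemma}\label{accum}
Assume that $s_n\to\infty$ and $u(s_n,0)\to p$. Let $K_p$ be the connected component of $p$ in $\{p\}\cup\Gamma$. Then, for every $T$, the sets $\tu([s_n-T,s_n+T]\times[0,1])$ eventually lie in any given neighborhood of $\{0\}\times K_p$.
\end{lemma}
{\bf Proof:} Let $K$ be a compact neighborhood of $L_1$. Taking $\varphi,\varphi'>0$ in the definition of the energy, we see that $|d\tu|^2$ is integrable over $\tu^{-1}(K)$.

By Fubini's theorem we can choose vertical segments at $s_n^-\in[s_n-T-1,s_n-T]$ and $s_n^+\in[s_n+T,s_n+T+1]$, and a horizontal segment joining them at a height in $[\frac13,\frac23]$, such that the part of their image inside $K$ has length tending to zero. The image of this H--shaped set is connected and meets both $L_1$ and $L_0$. After passing to a subsequence it therefore shrinks to a point $(0,p')$ with $p'\in\LL$.

The horizontal segment divides $[s_n^-,s_n^+]\times[0,1]$ into a lower rectangle $R_n^0$ and an upper rectangle $R^1_n$. Three sides of $R_n^j$ are mapped close to $(0,p')$, and the fourth is mapped into $L_j$. Let $q\ne(0,p')$ be an interior point of $K$, with $q\notin\{0\}\times\Gamma$ if $j=1$. Then $q$ is not a limit point of $\tu(R_n^j)$. Otherwise lemma \ref{mono} would give energy $\hbar$ in $R_n^j\cap\tu^{-1}(K)$ for infinitely many $n$. (If $q\in\{0\}\times\LL$, we extend $\DD$ slightly beyond its boundary.)

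By connectedness, $\tu(R^0_n)$ shrinks to $(0,p')$, so $p'=p$. Likewise $\tu(R_n^1)$ eventually lies in any neighborhood of $\{0\}\times(\{p\}\cup\Gamma)$. Its Hausdorff limits are connected and contain $(0,p)$. \qed

Applying the lemma at both ends, we see that $a\to0$ uniformly as $|s|\to\infty$ and that the image of $\tu$ is relatively compact. In particular
\begin{equation}\label{L2}
\int_S|d\tu|^2<\infty .
\end{equation}
Now the argument of \cite[Proposition 2.1]{A2} applies. We have $\Delta a=d\lambda(u_s,u_t)\ge0$, $a_t(s,0)=0$ and $a(s,1)=0$. Also $a\not\equiv0$, because $E(\tu)>0$. The maximum principle and Hopf's lemma give
\[
a<0\ \text{ for }t<1,\qquad \lambda(u_s(s,1))=-a_t(s,1)<0 .
\]
So $u(s,1)\notin\Gamma$. Also $u(s,1)\notin\LL$, since a smooth curve in $\DD$ is tangent to $\partial\DD$ wherever it meets it. In our coordinates this means
\begin{equation}\label{sign}
w\ne0,\qquad \re w\le-\tfrac12x^2 .
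\end{equation}
Wherever they are defined, we put
\[
\rho=|w|^{1/2},\qquad \rho_0(s)=\rho(s,0),\qquad \psi(s)=-\arg(-w(s,1))\in[-\tfrac\pi2,\tfrac\pi2].
\]
On the surface (\ref{sing}) we have $\tan\psi=2g/x$.

Let $\Lambda\subset\LL$ be the set of limit points of $u(s,0)$ as $s\to\infty$. It is compact and connected, so one of the following cases occurs.
\begin{itemize}
\item[(I)] $\Lambda$ contains a regular point $p$, which we fix. Then $K_p=\{p\}$.
\item[(II)] $\Lambda=\{p\}$, where $p$ is singular with $c\ne0$.
\item[(III)] $\Lambda\subset\Gamma$ and $c=0$ at every point of $\Lambda$.
\end{itemize}
In case (III), the component of $\Gamma\cap\LL$ containing $\Lambda$ is a point, an arc or all of $\LL$, and $c=0$ on it. By (\ref{V}) it is also a component of $\Gamma$. By lemma \ref{accum}, the end approaches this component. Near it $\DD$ has the form $y=xg(\theta,x)$, $x\ge0$, and $\beta=g_x$ is a function along it.

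\subsection{Ends at a singular point with $c\neq0$}

\begin{proposition}\label{caseII}
In case (II), $\tu(s,\cdot)\to(0,p)$ uniformly. The angle $\phi(s)$ of $z(s,1)$ converges to a zero of $\im\sigma$, and $\psi(s)$ converges.
\end{proposition}
{\bf Proof:} We use the coordinates of section \ref{blowup}. We do not yet know that the end stays in their domain, because a curve of singular points may emanate from $p$.

For a complex function $f$ put $\omega_f=\im f\,d\re f$. Then $|df|^2\,ds\wedge dt=4|\db f|^2\,ds\wedge dt-2\,d\omega_f$. If $\im f$ is bounded on the support of a cutoff function $\eta$, Stokes' theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{cacc}
\int\eta^2|df|^2\le C\Big(\int\eta^2|\db f|^2+\int|d\eta|^2+\Big|\int_{\partial S}\eta^2\omega_f\Big|\Big),
\end{equation}
where $C$ depends only on the bound for $\im f$. Below, $\tau=\tau(s)$ is a cutoff function supported in $[s_0,T+1]$, equal to $1$ on $[s_0+1,T]$, with $|\tau'|\le2$. The number $s_0$ is large, and all bounds are independent of $T$.

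{\it Step 1: $F$ has finite energy.} Let $\chi$ be a cutoff function on $\R\times M$, supported in the chart and equal to $1$ near $(0,p)$. We also write $\chi$ for $\chi\circ\tu$. Apply (\ref{cacc}) with $f=F$ and $\eta=\tau\chi$. The first two terms on the right are bounded by (\ref{dbarF}) and (\ref{L2}).

On $t=0$ we have $\omega_F=0$. On $t=1$ we have $\omega_F=dB(\phi)$, where $B$ is a primitive of $\im\sigma\,(\re\sigma)'$ on $[0,\pi]$. Integration by parts leaves a bounded term and the term $\int_{t=1}\tau^2B(\phi)\,d(\chi^2)$.

The form $B(\phi)\,d(\chi^2)$ on $L_1$ is the restriction of a smooth compactly supported one--form $\vartheta$ on $\R\times M$ which vanishes near $(0,p)$. Since $\tu(s,0)\to(0,p)$, the remaining term equals $\pm\int_Sd(\tau^2\,\tu^*\vartheta)$. This is bounded by (\ref{L2}). Hence
\[
\int_{s\ge s_0+1}\chi^2|dF|^2<\infty .
\]

{\it Step 2: $\log H$ has finite energy where $F$ is near a point $F_0\notin\R\cup E$.} Choose a small disc $\Delta$ about $F_0$, disjoint from $\R\cup E$. By lemma \ref{curve} there is a smooth function $\Phi$ on $\Delta$ with $\Phi(\sigma(\phi))=\arctan k(\phi)$ whenever $\sigma(\phi)\in\Delta$. Apply (\ref{cacc}), with a larger $s_0$, to
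\[
f=\log H-i\Phi(F),\qquad \eta=\tau\,\chi_1(\tu)\,\chi_2(F).
\]
Here $\chi_1$ equals $1$ near $(0,p)$ and is supported where $\chi=1$, and $\chi_2$ equals $1$ on a smaller disc $\Delta'$ about $F_0$ and is supported in $\Delta$. The boundary term vanishes, because $\eta=0$ on $t=0$ and $\im f=0$ on $t=1$. The other terms are bounded by step 1, (\ref{dbarF}) and (\ref{L2}). So $(\log H,F)$ has finite energy on the set where $s$ is large, $\chi_1(\tu)=1$ and $F\in\Delta'$.

{\it Step 3: there is no sequence $\zeta_n$ with $\re\zeta_n\to\infty$, $\tu(\zeta_n)\to(0,p)$ and $F(\zeta_n)\to F_0\notin\R\cup E$.} Suppose there is one. We may assume that $\arg H(\zeta_n)$ converges. Enclose $\zeta_n$ in a rectangle $R_n$ of length at most $4$, on whose vertical sides $\int_0^1(|d\tu|^2+\chi^2|dF|^2)\,dt\to0$. On these sides $\tu$ is close to $(0,p)$ and $F$ is nearly real, so $F\notin\Delta'$. Put
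\[
f_n=(\log H-\log|H(\zeta_n)|,\ F),\qquad U=\{|\re|<1\}\times\Delta'\subset\CC^2 .
\]
Let $\Sigma_n\subset R_n$ be the set where $\tu$ lies in the chart and $f_n\in U$. On $\Sigma_n$ we have $R\to0$ uniformly. Hence $f_n:\Sigma_n\to U$ is proper for large $n$, and $|\db f_n|=o(1)|df_n|$ by (\ref{dbarF}). The boundary values of $f_n$ lie on the surface
\[
\{(h+i\arctan k(\phi),\ \sigma(\phi))\mid h\in\R\}\cap U,
\]
which is totally real because $\sigma'\neq0$ there. Lemma \ref{mono} now contradicts step 2.

{\it Step 4.} If singular points accumulate at $p$, their directions accumulate in $\ker V'(p)$. By lemma \ref{curve} there is therefore an $\ve_0>0$ such that $|\im F|\ge\ve_0$ at all singular points other than $p$ which are close to $p$.

Fix $\ve\in(0,\ve_0)$ with $\pm\ve\notin\im E$. By step 3 there is a ball about $(0,p)$ such that $|\im F|\ne\ve$ whenever $s$ is large and $\tu$ lies in this ball. Take any small concentric ball inside it, and follow the path $t\mapsto\tu(s,t)$ from $t=0$. As long as it stays in the small ball we have $|\im F|<\ve$. If it left this ball for arbitrarily large $s$, the first exit points would accumulate at a point of the boundary sphere. That point is singular by lemma \ref{accum}, which contradicts $\ve<\ve_0$.

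Thus $\tu\to(0,p)$ and $\im F\to0$ uniformly. Since $\im\sigma$ has finitely many zeros, $\phi(s)$ converges to one of them. Finally,
\[
\tfrac12\tan\psi=\frac{-c\cos\phi+\beta\sin\phi+o(1)}{\sin\phi}
\]
converges in $[-\infty,\infty]$, because $c\ne0$. \qed

\subsection{Limit strips}

The next lemma is the maximum principle in the form we need.

\begin{lemma}\label{hull}
Let $W$ be continuous on $S$ or on a closed half--plane, and holomorphic inside. Assume that $\re W\le0$ and that the boundary values of $W$ lie in a closed set $A\subset\{\re\le0\}$. Then $W$ omits the component $O$ of $\CC\setminus A$ which contains $\{\re>0\}$.
\end{lemma}
{\bf Proof:} If $\omega\in O$ is not in the closure of the image, then $1/(W-\omega)$ is bounded. By the Phragm\'en--Lindel\"of principle, $|W-\omega|\ge{\rm dist}(\omega,A)$ everywhere. So the set of such $\omega$ is nonempty, open and closed in $O$. \qed

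We call a sequence $s_n\to\infty$ {\it admissible} if $u(s_n,0)$ converges, and if in case (I) the limit is the chosen regular point $p$.

\begin{lemma}\label{gradient}
Let $(s_n)$ be admissible and $T>0$. Then
\[
G=|dz|/\rho+|dw|/\rho^2
\]
is bounded on $[s_n-T,s_n+T]\times[0,1]$, uniformly for large $n$. In cases (II) and (III), $G$ is therefore bounded on a half--strip.
\end{lemma}
{\bf Proof:} By lemma \ref{accum} and proposition \ref{caseII}, the images of these rectangles approach $\{0\}\times\LL$, for every $T$. Suppose that $G$ is unbounded. Hofer's lemma \cite[Section 6.4]{HZ} gives, for a subsequence, points $\zeta_n$ at bounded distance from $s_n$ and radii $\ve_n\to0$ with these properties: $G_n=G(\zeta_n)$ satisfies $\ve_nG_n\to\infty$, and $G\le2G_n$ on $B_{\ve_n}(\zeta_n)\cap S$.

Take the dilations of section \ref{rescale} with $\rho_n=\rho(\zeta_n)$ and $\theta_n=\theta(\zeta_n)$, and consider the maps $\delta_n\tu(\zeta_n+\zeta/G_n)$. The quantity $G$ is invariant under dilations. So the new maps satisfy $|w(0)|=1$, $|z(0)|\le\sqrt2$, $|d\log w|\le2$ and $|dz|\le2|w|^{1/2}$ on larger and larger sets. They are locally bounded in $C^1$, and $w$ is locally bounded away from zero.

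The limiting boundary condition is totally real at the limiting boundary values. In cases (I) and (III) this was noted in section \ref{rescale}. In case (II), with the model (Q), the boundary values of $z+\gamma/c$ are nonzero and have the direction $\lim\phi(s)$. By proposition \ref{caseII} and lemma \ref{curve}, $V'(p)$ does not annihilate this direction.

We now use elliptic regularity \cite[Appendix B.4]{MS}: if the almost complex structures and the totally real boundary conditions converge smoothly, then local $C^1$ bounds give a subsequence which converges in $C^\infty_{loc}$ up to the boundary. The limit is a nonconstant holomorphic map $(Z,W)$ on a plane or a half--plane, and it satisfies (\ref{sign}).

We claim that $W$ is constant. On the plane this is Liouville's theorem, and the same holds after reflection if the boundary lies on $L_0$. For the model (P), and in case (II), the bounded harmonic function $\arg(-W)$ is constant on the boundary, hence constant. There remains the model (Q) with $c=0$. Then the boundary values of $W$ lie on
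\[
P=\{-\tfrac12x^2+i(\gamma x+\beta x^2)\mid x\ge0\}.
\]
This is a graph over the negative real axis, so its complement is connected. By lemma \ref{hull}, $W$ takes all its values in $P$ and is constant.

Now $\im Z$ is bounded by (\ref{sign}), and it is constant on the boundary if there is one. So $Z$ is constant as well, a contradiction. \qed

Define
\[
Z^s(\zeta)=\frac{z(s+\zeta)-\theta(s,0)}{\rho_0(s)},\qquad W^s(\zeta)=\frac{w(s+\zeta)}{\rho_0(s)^2}.
\]
Let $(s_n)$ be admissible. By lemma \ref{gradient} and the same regularity argument, a subsequence of $(Z^{s_n},W^{s_n})$ converges in $C^\infty_{loc}(S)$ to a holomorphic map $(Z,W)$. We call it a {\it limit strip}. It is real on $t=0$, maps $t=1$ into (P) or (Q), satisfies (\ref{sign}), and has $Z(0)=0$, $W(0)=-1$. We write $X=\im Z$ and $\Psi=-\arg(-W)$.

\begin{lemma}\label{strips}
Every limit strip has the following properties.
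\begin{enumerate}
\item If $\pm\Psi(\cdot,1)\ge\psi_0>0$, then $\pm W'(0)/W(0)\le-\psi_0$.
\item If $|\Psi(\cdot,1)|<\pi/2$, then $Z'(0)>0$.
\item If $\Psi(\cdot,1)\equiv2m$, then $W=-e^{-2m\zeta}$ and $Z'=A_me^{-m\zeta}$, where
\[
A_m=\frac{m\sqrt{2\cos2m}}{\sin m},\qquad A_0=\sqrt2 .
\]
\end{enumerate}
\end{lemma}
{\bf Proof:} The function $\Psi$ is harmonic, bounded by $\pi/2$ and zero on $t=0$, and $\partial_s\log|W|=-\Psi_t$. Comparing $\Psi$ with linear functions of $t$ gives (1) and the formula for $W$ in (3). It also gives $|W(s,0)|\le e^{\pi|s|/2}$.

It follows that $|W|\le Ce^{\pi|s|/2}$ on $S$. Indeed, in case (I) the function $\Psi(\cdot,1)$ is constant, and in the other cases $|d\log W|$ is bounded. By (\ref{sign}) we get $|X|\le Ce^{\pi|s|/4}$. So the Phragm\'en--Lindel\"of principle applies to $X$, whose boundary values are $0$ and $\sqrt{-2\re W(s,1)}$.

In (2) we obtain $X>0$ inside, and $Z'(0)=X_t(0)>0$ by Hopf's lemma. In (3) we obtain $X=\sqrt{2\cos2m}\;e^{-ms}\sin(mt)/\sin m$, to be read as $\sqrt2\,t$ if $m=0$. \qed

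\subsection{Existence of an asymptotic limit}

\begin{lemma}\label{trap}
Let $p\in\Lambda$ and $m\ne0$. Assume that every sequence $s_n\to\infty$ with $u(s_n,0)\to p$ is admissible, and that all its limit strips satisfy $\Psi(\cdot,1)\equiv2m$. Then $\Lambda=\{p\}$.
\end{lemma}
{\bf Proof:} By lemma \ref{strips}(3) there is an interval $I\subset\LL$ about $p$ such that
\[
-\rho_0'/(m\rho_0)\ge\tfrac12,\qquad|\theta_s(s,0)|\le C\rho_0
\]
whenever $s$ is large and $u(s,0)\in I$. During a stay in $I$, the function $\rho_0$ is therefore monotone and $|\theta_s|\le C|\rho_0'|$. So the total variation of $\theta(\cdot,0)$ during a stay after time $s_1$ is at most $C\sup_{s\ge s_1}\rho_0(s)$. This tends to zero as $s_1\to\infty$. Hence $u(s,0)$ eventually stays in $I$ and converges to $p$. \qed

In case (I) all these limit strips have boundary on (P), with a fixed sign. So the lemma applies with $m=\pm\pi/4$. We conclude that $\tu\to(0,p)$ and that $\psi$ converges. Case (II) was settled by proposition \ref{caseII}. For case (III) we put $b(p)=\arctan2\beta(p)$.

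\begin{lemma}\label{levels}
In case (III), let $|\psi_0|<\pi/2$ and $\psi_0\notin\{0\}\cup b(\Lambda)$. Then $\psi(s)\neq\psi_0$ for all large $s$.
\end{lemma}
{\bf Proof:} Suppose that $\psi(s_n)=\psi_0$, $s_n\to\infty$ and $u(s_n,0)\to p$. A corresponding limit strip has boundary on (Q) with $c=0$, and $\Psi(i)=\psi_0$. The function $W$ is not constant, since $W(0)$ is real and $W(i)$ is not. By lemma \ref{hull}, its image lies in the closed region between the graph $P$ and the negative real axis.

Let $\psi_0>0$. Then $W(i)$ lies in the upper half--plane, and near this point the image lies on or below $P$. By Schwarz reflection $W$ is holomorphic near $i$. A critical point at $i$ would make the image cover both sides of $P$, so $W_s(i)\ne0$. The vector $W_s(i)$ is tangent to $P$, and the image $-iW_s(i)$ of the inward normal points below $P$. Hence $\re W_s(i)>0$, that is, $X_s(i)<0$. In the same way $X_s(i)>0$ if $\psi_0<0$.

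On $t=1$ we have $\frac12\tan\Psi=\beta(p)+\gamma/X$, and therefore
\[
\partial_s\big(\tfrac12\tan\Psi\big)=-\big(\tfrac12\tan\Psi-\beta(p)\big)X_s/X .
\]
So $\Psi_s(i)$ has the sign of $\psi_0(\psi_0-b(p))$. This sign does not depend on $p$, because $b(\Lambda)$ is an interval. Hence for large $s$ the function $\psi$ meets the level $\psi_0$ only transversally and in one direction. It can do so at most once. \qed

\begin{lemma}\label{dichotomy}
In case (III), either $\tu$ converges to a point and $\psi$ converges, or the following holds: $\theta(s,0)\to+\infty$, $\LL\subset\Gamma$, and $y=O(x^3)$ on $\DD$ along all of $\LL$.
\end{lemma}
{\bf Proof:} Choose $\psi_0$ with $\max_\Lambda|b|<\psi_0<\pi/2$. By lemma \ref{levels}, one of the inequalities $\psi<-\psi_0$, $\psi>\psi_0$, $|\psi|<\psi_0$ holds for all large $s$. We apply lemma \ref{strips}.

In the first case $\rho_0$ grows exponentially, which is impossible. In the second, $\rho_0$ decays exponentially, and $\theta(s,0)$ converges because $|\theta_s|\le C\rho_0$. In the third, $\theta_s(s,0)>0$ for large $s$. So $\theta(s,0)$ converges or tends to $+\infty$.

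If it converges, then $\Lambda=\{p\}$, and $\tu\to(0,p)$ by lemma \ref{gradient}. By lemma \ref{levels}, the limit set of $\psi$ contains no interval, so $\psi$ converges.

If $\theta(s,0)\to+\infty$, then $\Lambda=\LL$. Hence $g(\theta,0)\equiv0$, and every limit strip has $\gamma=0$ and $\Psi(\cdot,1)\equiv b(p)$. Lemma \ref{trap} forces $b(p)=0$ for every $p\in\LL$. \qed

The second alternative occurs for half--strips, by theorem \ref{examples}(2). We now use the negative end to exclude it.

\begin{proposition}\label{nospiral}
The second alternative of lemma \ref{dichotomy} does not occur.
\end{proposition}
{\bf Proof:} Assume that it does. Then the negative end also belongs to case (III), and all limit strips at both ends have $\Psi\equiv0$. By lemma \ref{strips}(3) we have, uniformly in $t$ as $s\to\pm\infty$,
\[
z_s/\rho_0\to\sqrt2,\qquad z_t/\rho_0\to i\sqrt2,\qquad w/\rho_0^2\to-1,\qquad dw/\rho_0^2\to0 .
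\]
Lift $\theta$ to a real function on each end. It increases with $s$. It tends to $+\infty$ at the positive end, and to some $\theta_-\ge-\infty$ at the negative end. Its level sets cross the strip from $t=0$ to $t=1$, and $x$ increases along them. So the two ends contain smooth graphs
\[
w=f_\pm(z),\qquad 0\le x\le X_\pm(\theta),
\]
defined for $\theta\ge\theta_0$ and for $\theta_-<\theta\le\theta_1$ respectively. The functions $f_\pm$ are real for $x=0$. The positive functions $X_\pm$ tend to zero as $\theta\to\infty$ and as $\theta\to\theta_-$ respectively.

Write $L_1$ as $w=Q(\theta,x)$, so that $f_\pm(\theta,X_\pm)=Q(\theta,X_\pm)$. Let $\ve=1/100$. After shortening the ends we have
\begin{equation}\label{thin}
|df_\pm|\le\ve X_\pm,\qquad |Q_x+x|\le\ve x,\qquad |f_\pm+\tfrac12X_\pm^2|\le2\ve X_\pm^2,\qquad|\nu|\le\tfrac12 .
\end{equation}

{\it Step 1: the two graphs cross.} There are an integer $k$ and a number $\theta_2\in(\theta_-,\theta_1)$ with $\theta_2+k\ell\ge\theta_0$ and
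\[
X_+(\theta_1+k\ell)<\tfrac1{10}X_-(\theta_1),\qquad X_-(\theta_2)<\tfrac1{10}X_+(\theta_2+k\ell).
\]
If $\theta_-$ is finite, choose first $k$ large and then $\theta_2$ close to $\theta_-$. Otherwise take $k$ large and $\theta_2=\theta_0-k\ell$. We translate $f_+$ and $X_+$ by $k\ell$, keep their names, and consider
\[
D=f_+-f_-\quad\text{on}\quad\Omega=\{\theta_2\le\theta\le\theta_1,\ 0\le x\le\min(X_+,X_-)\}.
\]

Put $d=\frac12(X_-^2-X_+^2)$. On the vertical sides of $\Omega$, (\ref{thin}) gives $|D-d|\le5\ve|d|$. At a point of the upper side where $X_+\le X_-$ we have
\[
D=\big[Q(\theta,X_+)-Q(\theta,X_-)\big]+\big[f_-(\theta,X_-)-f_-(\theta,X_+)\big],
\]
so that $|D-d|\le3\ve|d|$. The same holds where $X_-\le X_+$. On the lower side $D$ is real. Consequently $D(\partial\Omega)$ does not meet the open double cone
\[
O=\{\omega\in\CC\mid|\im\omega|>|\re\omega|\}.
\]
Moreover $D(\theta_2)<0<D(\theta_1)$. Let $z_0\in(\theta_2,\theta_1)$ be the first zero of $D$ on the real axis.

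{\it Step 2: they cannot cross.} By (\ref{CR}), each graph satisfies
\[
f_{\bar z}=\nu(\theta,x,\im f)\,(ix-f_z).
\]
Subtracting the two equations gives
\begin{equation}\label{Dineq}
|D_{\bar z}|\le\min(\tfrac12,Cx)\,|D_z|+C|D| .
\end{equation}
The Jacobian of $D$ is therefore at least $\frac12|D_z|^2-C|D|^2$. Both components of $O$ are unbounded and miss $D(\partial\Omega)$, so $D$ has degree zero over them. Hence $\int_\Omega h(D)\det dD=0$ for every continuous $h\ge0$ with compact support in $O$. Letting $h(\omega)$ increase to $|\omega|^{-2}$ on $O$, we obtain
\begin{equation}\label{finite}
\int_{D^{-1}(O)}\frac{|D_z|^2}{|D|^2}\le C\,{\rm area}(\Omega)<\infty .
\end{equation}

On the other hand, extend $D$ near $z_0$ by $D(\bar z)=\overline{D(z)}$. The extension is Lipschitz and satisfies $|D_{\bar z}|\le\frac12|D_z|+C|D|$. By the representation theorem of Bers and Nirenberg \cite{BN}, such a function is locally of the form $e^{\varphi}\cdot(h\circ\chi)$. Here $\varphi$ is bounded, $h$ is holomorphic, and $\chi$ is a homeomorphism which is H\"older continuous together with its inverse. As $D$ does not vanish identically near $z_0$, it vanishes there to a finite order $n\ge1$.

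By (\ref{Dineq}), the leading Taylor term of the smooth function $D|_\Omega$ is holomorphic. It is therefore $\kappa(z-z_0)^n$ with $\kappa\in\R\setminus\{0\}$. So $D^{-1}(O)$ contains a small sector with vertex $z_0$, on which $|D_z/D|\ge1/(2|z-z_0|)$. This contradicts (\ref{finite}). \qed

We have shown in all cases that $\tu(s,\cdot)$ converges uniformly to a point $(0,p)$, and that $\psi(s)$ converges to a number $2m$. Every sequence $s_n\to\infty$ is now admissible, and by lemma \ref{strips}(3) there is only one limit strip. Thus, as $s\to\infty$,
\begin{equation}\label{limit}
Z^s\to A_m\int_0^\zeta e^{-m\zeta'}d\zeta',\qquad W^s\to-e^{-2m\zeta}\qquad\text{in }C^\infty_{loc}(S).
\end{equation}
In particular $\rho_0'/\rho_0\to-m$. Since $\rho_0\to0$, we have $0\le m\le\pi/4$. If $p$ is regular, then $m=\pi/4$. It also follows from (\ref{limit}) that $\tu(s,\cdot)$ converges in $C^\infty([0,1])$.

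\subsection{The asymptotic formula at a singular point}

{\bf Proof of theorem \ref{main}(2):} We center the coordinates at $p$. Suppose that $m=\pi/4$. Then $A_m=0$, so $dz=o(\rho_0)$. As $\rho_0'/\rho_0\to-\pi/4$, integration gives $z=o(\rho_0)$. But on $t=1$ we have $|w|\le C|z|^2$ by (\ref{sing}), and $|w|/\rho_0^2\to1$ by (\ref{limit}). This is a contradiction.

So $\mu:=m<\pi/4$ and $A_\mu>0$. Put $N(s)=-\theta(s,0)$. Then $N\to0$ and $N'/\rho_0\to-A_\mu$, so $N>0$ for large $s$. By l'Hospital's rule, $\rho_0/N\to\mu/A_\mu$. Hence (\ref{limit}) gives
\[
\frac{z(s+\zeta)}{N(s)}=-1+\frac{\rho_0(s)}{N(s)}Z^s(\zeta)\to-e^{-\mu\zeta},\qquad \frac{w(s+\zeta)}{N(s)}\to0
\]
in $C^\infty_{loc}(S)$. In particular $N(s+s')/N(s)\to e^{-\mu s'}$ in $C^\infty_{loc}(\R)$. This proves (\ref{formula}) with $\kappa=N(s_0)$, $\alpha=N'/N$ and $r=v/N-e$.

Finally, $g=\frac12x\tan\psi$ on $t=1$. Dividing by $N$ and passing to the limit, we get
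\[
-c\cos\mu+\beta\sin\mu=\tfrac12\sin\mu\tan2\mu,
\]
which is the equation $\Pi(\mu)=0$. \qed

Theorem \ref{main}(1) is contained in the first part of theorem \ref{rate}, which we prove next.

\subsection{Proof of theorem \ref{rate}}
We use a standard fact about the linear problem.

\begin{lemma}\label{linear}
Let $m_1<m_2$ and $\vartheta\in\R$. Let $f\in\OO(m_1)$ be a complex function on a half--strip which is real on $t=0$. Assume that $\db f$ and $\im(e^{i\vartheta}f(s,1))$ belong to $\OO(m_2)$. Then there are real numbers $\kappa_n$ with
\[
f-\sum_n\kappa_ne^{-n\zeta}\in\OO(m_2),
\]
where $n$ runs through $(\vartheta+\pi{\bf Z})\cap[m_1,m_2)$.
\end{lemma}
{\bf Proof:} Subtracting $ite^{-i\vartheta}\im(e^{i\vartheta}f(s,1))$ makes the boundary condition homogeneous. The functions $e^{-int}$, $n\in\vartheta+\pi{\bf Z}$, form an orthonormal basis of the real Hilbert space $L^2([0,1],\CC)$. The coefficients of $f$ satisfy $f_n'+nf_n=h_n$, where $h_n$ are the coefficients of $2\db f$.

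For $n<m_2$ we have $f_n=\kappa_ne^{-ns}-\int_s^\infty e^{n(s'-s)}h_n(s')\,ds'$, and $\kappa_n=0$ if $n<m_1$. For $n\ge m_2$ we integrate forward from $s_0$. This gives the required decay in $L^2([0,1])$, and the same argument applies to the $s$--derivatives. The equation gives the $t$--derivatives, and the Sobolev inequality gives pointwise bounds. \qed

{\it Regular points.} By (\ref{limit}) we have $w\in\OO(\pi/2)$ and $z\in\OO(\pi/4)$. Then $\db z\in\OO(\pi/2)$ by (\ref{CR}), and $x(s,1)\in\OO(\pi/2)$ by (\ref{reg}). Lemma \ref{linear} with $\vartheta=0$ gives $z\in\OO(\pi/2)$.

Consequently $\db z$ and $\db w$ belong to $\OO(\pi)$. So do the boundary values on $t=1$ of $\re w=-\frac12x^2$ and of $\im(z-q_0w)=y\,(q-q_0)$. Applying the lemma with $\vartheta=\pi/2$ and with $\vartheta=0$, we get
\[
w+\kappa e^{-\pi\zeta/2}\in\OO(\pi),\qquad z-q_0w\in\OO(\pi).
\]
We have $\kappa>0$, because $w(s,0)<0$ and $s^{-1}\log|w(s,0)|\to-\pi/2$. Since $a-\re w\in\OO(\pi)$, this is the assertion.

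{\it Singular points.} We use the function $F$ of section \ref{blowup}. By (\ref{limit}) and theorem \ref{main}(2), $\phi(s)\to\mu$ and $F$ converges with all derivatives to the real constant $\sigma(\mu)$. By (\ref{Pi}), $\mu$ is a simple zero of $\im\sigma$. Put
\[
l(s)^2=\int_0^1|F_t|^2\,dt,\qquad {\mathcal E}(s)=\int_{[s,\infty)\times[0,1]}|dF|^2 .
\]
As $F(s,0)$ is real, we have $|\im F|\le l$, and hence $|\phi-\mu|\le Cl$. The function $B$ from the proof of proposition \ref{caseII} has $B'(\mu)=0$, so $|B(\phi)-B(\mu)|\le Cl^2$. Also $|\db F|\le C|dz|\le Ce^{-\mu s/2}$ by (\ref{dbarF}). Stokes' theorem, applied to $\omega_F$, now shows that ${\mathcal E}$ is finite and that
\[
{\mathcal E}\le Cl^2+Ce^{-\mu s}\le-C{\mathcal E}'+Ce^{-\mu s}.
\]
So ${\mathcal E}$ decays exponentially. All derivatives of $F$ are bounded, and interpolation gives $dF\in\OO(\delta)$ for some $\delta\in(0,\mu)$. Therefore $\phi-\mu\in\OO(\delta)$.

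The function $f=\log(-z)+\mu\zeta$ belongs to $\OO(0)$ and is real on $t=0$. It satisfies $\im f(s,1)=\mu-\phi(s)$ and $\db f=\nu\,\overline{\partial z}/z\in\OO(\mu)$. By lemma \ref{linear}, $f-\log\kappa\in\OO(\delta)$ for some $\kappa>0$. Thus $z+\kappa e^{-\mu\zeta}\in\OO(\mu+\delta)$. Since $a,y\in\OO(2\mu)$, this completes the proof of theorem \ref{rate}, and with it the proof of theorem \ref{main}. \qed

\end{document}
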